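\documentclass[10pt]{amsart}

\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\del}{\partial}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tdel}{\tilde{\partial}}
\newcommand{\bdel}{\overline{\partial}}
\newcommand{\redZH}{\overline{\ZZ H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Critical groups of graph coverings via rational potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

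\begin{abstract}
Reiner and Tseng showed that the surjection of critical groups induced by a
regular graph covering has kernel isomorphic to the critical group of the
voltage graph. We give a short, self-contained proof. The kernel is computed
directly, for any covering, by subtracting from a rational potential its
average on each fiber. For regular coverings, one Smith normal form then gives
the theorem. An example shows that the isomorphism cannot always be chosen to
respect the action of the voltage group.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior of critical groups under coverings. Graphs
$G=(V,E)$ are finite, may have loops and multiple edges, and need not be
connected. Orient the edges arbitrarily, let $\del:\ZZ^E\to\ZZ^V$ be the
{\it incidence matrix} sending $e=(u,v)$ to $u-v$, and let $L=\del\del^t$ be
the {\it Laplacian}. The {\it critical group} is
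$$
K(G):=\im\del/\im L,
$$
where $\im$ of an integer matrix always means the {\it integer} span of its
columns. By Kirchhoff's matrix-tree theorem, $|K(G)|$ counts the maximal
forests of $G$; see \cite{BHN}. For a covering $\tG=(\tV,\tE)$ of $G$ we write
$\tdel,\tL$ for the corresponding matrices. We abbreviate $\ZZ_d:=\ZZ/d\ZZ$.

\vskip.1in
\noindent
{\bf Example.}
Let $G$ consist of $m\geq 2$ parallel edges from $u$ to $v$. Splitting the
complete bipartite graph $\tG=K_{m,m}$ into $m$ perfect matchings makes it an
$m$-sheeted covering of $G$. With $J$ the $m\times m$ matrix of ones,
$$
L=\begin{pmatrix} m&-m\\-m&m\end{pmatrix}
\qquad\text{and}\qquad
\tL=\begin{pmatrix} mI&-J\\-J&mI\end{pmatrix}.
$$
Here $K(G)\cong\ZZ_m$, while $K(\tG)$ has order $m^{2m-2}$.
\vskip.1in

That a covering induces a surjection $K(\tG)\to K(G)$ goes back to Berman
\cite{Berman} and Treumann \cite{Treumann}; Baker and Norine \cite{BN} treat
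the more general harmonic morphisms. Regular coverings with finite group $H$
are encoded by {\it voltage assignments} $\beta:E\to H$, as in Gross and Tucker
\cite{GT}. Reiner and Tseng attached to $\beta$ a finite abelian group
$K(G_\beta)$, whose definition is recalled in Section~\ref{voltage-section},
and proved the following.

\begin{theorem}[{Reiner--Tseng \cite[Thm.~1.1]{RT}}]
\label{main-theorem}
Let $\pi:\tG\to G$ be the regular covering defined by $\beta:E\to H$. The map
induced by $\pi$ fits into a short exact sequence
$$
0\to K(G_\beta)\to K(\tG)\overset{\pi}{\to}K(G)\to 0,
$$
whose $p$-primary part splits for every prime $p\nmid |H|$. Hence
$|K(\tG)|=|K(G_\beta)|\cdot|K(G)|$.
\end{theorem}

Their proof, like that in Tseng's earlier report \cite{Tseng}, reaches the
kernel indirectly. It first invokes a self-duality of critical groups under
which dual maps are transposes \cite[Prop.~2.5]{BMMPR}, itself built on the
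theory of cut and cycle lattices. This trades the kernel of $\pi$ for the
cokernel of $\pi^t$. It then computes that cokernel from a presentation by
edges, which requires a diagram chase showing that every cycle of the voltage
graph lifts to a cycle of $\tG$. Later work studies the order of the kernel
\cite{LZ,VZ} and the Fitting ideals of critical groups of coverings
\cite{Kataoka}, but we know of no other proof of the full statement.

The proof given here uses neither the self-duality nor the lifting of cycles.
It works with {\it potentials}, that is, rational-valued functions on
vertices. Call a potential on $\tG$ {\it centered} if it sums to zero on every
fiber of $\pi$, and define groups $P_0\subseteq P$ by
\begin{equation}
\label{P-definition}
\begin{aligned}
P&:=\{f\in\QQ^{\tV}: f\text{ is centered and }\tL f\text{ is integral}\},\\
P_0&:=\{f\in\QQ^{\tV}: f\text{ is centered and }\tdel^t f\text{ is integral}\}.
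\end{aligned}
\end{equation}
Section~\ref{review-section} proves the two standard facts of linear algebra
that we need. Section~\ref{covering-section} then finds the kernel by
averaging over fibers.

\begin{theorem}
\label{kernel-theorem}
For any $m$-sheeted covering $\pi:\tG\to G$, regular or not, the map
$f\mapsto[\tL f]$ induces an isomorphism from $P/P_0$ onto the kernel of
$K(\tG)\to K(G)$.
\end{theorem}

\noindent
{\bf Example.}
In the covering by $K_{m,m}$ above, a centered $f$ has $\tL f=mf$. So $P$
consists of the centered potentials with values in $\frac1m\ZZ$, and $P_0$ of
those whose values are all congruent modulo $\ZZ$. Recording $mf$ modulo $m$
at all but one vertex of each fiber gives
$$
P/P_0\cong\ZZ_m^{2m-2}/\langle(1,\ldots,1)\rangle\cong\ZZ_m^{2m-3},
$$
matching the value of $K(G_\beta)$ given by \cite[Prop.~8.2]{RT}.
\vskip.1in

Section~\ref{voltage-section} deduces Theorem~\ref{main-theorem} by observing
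that $P_0$ and $P$ are the duals of the two lattices whose quotient defines
$K(G_\beta)$. This is the only duality that remains, and it amounts to one
Smith normal form. Section~\ref{example-section} shows that this last step
cannot be replaced by an $H$-equivariant map.

The tools are not new. Read modulo $\ZZ$, potentials with integral Laplacian
are $\QQ/\ZZ$-valued harmonic functions. These are closely related to Berman's
bicycles \cite{Berman}, and Jekel, Levy, Dana, Stromme and Litterell
\cite[\S9]{JLDSL} study harmonic functions on coverings. Shokrieh
\cite[App.~A]{Shokrieh} uses essentially Lemma~\ref{potential-lemma}(b) to
prove that the pairing of Bosch and Lorenzini \cite{BL} is nondegenerate.
Separating a function into a centered part and a part constant on fibers is
the usual way to separate new from old eigenvalues of a covering, as in
Friedman \cite{Friedman}. The contribution of this note is the route to
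Theorem~\ref{main-theorem} through $P/P_0$.

\section{Review of potentials and lattices}
\label{review-section}

\subsection{Potentials}

For $f$ in $\QQ^V$, the vector $\del^tf$ has entry $f(u)-f(v)$ at the edge
$(u,v)$. Write $\langle\cdot,\cdot\rangle$ for the standard inner product.

\begin{lemma}
\label{potential-lemma}
Every graph has these two properties.
\begin{enumerate}
\item[(a)] $\im\del=\ZZ^V\cap L\QQ^V$. In particular, $K(G)$ is finite.
\item[(b)] For $f$ in $\QQ^V$, one has $Lf\in\im L$ if and only if $\del^tf$
is integral.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\langle f,Lf\rangle=\langle\del^tf,\del^tf\rangle$, the matrices $L$
and $\del^t$ have the same kernel in $\QQ^V$, namely the potentials constant
on each connected component.

(a) As $L$ is symmetric, $L\QQ^V$ is the orthogonal complement of this kernel,
consisting of the vectors with sum zero on each component. Its integer points
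are generated by the differences of vertices joined by a path, hence by the
columns of $\del$. Clearing denominators shows that the finitely generated
group $K(G)$ is torsion.

(b) The equation $Lf=Lz$ is equivalent to $\del^tf=\del^tz$. If it has an
integral solution $z$, then $\del^tf$ is integral. Conversely, if $\del^tf$ is
integral, then $f$ has the same fractional part at both ends of each edge, so
$z=\lfloor f\rfloor$ is a solution.
\end{proof}

\subsection{Dual lattices}

For a subgroup $A$ of a free abelian group $F$ of finite rank, put
$$
A^\#:=\{f\in\Hom(F,\QQ): f(A)\subseteq\ZZ\}.
$$

\begin{lemma}
\label{smith-lemma}
If $B\subseteq A\subseteq F$ and $A/B$ is finite, then $B^\#/A^\#\cong A/B$.
\end{lemma}

\begin{proof}
By the Smith normal form, $A$ has a basis $a_1,\ldots,a_r$ such that
$d_1a_1,\ldots,d_ra_r$ is a basis of $B$, for some positive integers $d_i$.
The $a_i$ are linearly independent, so the values $f(a_i)$ can be prescribed
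freely. Thus $f\mapsto(f(a_i))_i$ maps $B^\#$ onto
$\bigoplus_i\frac1{d_i}\ZZ$, and $A^\#$ is the preimage of $\ZZ^r$. Both
quotients are therefore isomorphic to $\bigoplus_i\ZZ_{d_i}$.
\end{proof}

\section{Coverings, splittings, and kernels}
\label{covering-section}

We use the combinatorial form of the definition of a covering, with the
orientation of $\tG$ pulled back from $G$.

\begin{definition}
An {\it $m$-sheeted covering} $\pi:\tG\to G$ is a pair of maps $\tV\to V$ and
$\tE\to E$, with all fibers of size $m\geq1$, satisfying the following for
each edge $e=(u,v)$ of $G$: taking sources is a bijection
$\pi^{-1}(e)\to\pi^{-1}(u)$, and taking targets is a bijection
$\pi^{-1}(e)\to\pi^{-1}(v)$.
\end{definition}

Extend $\pi$ linearly, on both vertices and edges. Then $\pi^t$ sends a vertex
or edge to the sum of its fiber, and $f$ is centered exactly when $\pi f=0$.
Evaluating on basis vectors gives
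\begin{equation}
\label{incidence-identities}
\pi\tdel=\del\pi,\qquad \tdel\pi^t=\pi^t\del,\qquad \pi\pi^t=m.
\end{equation}
The first two identities and their transposes yield
\begin{equation}
\label{laplacian-identities}
\pi\tL=L\pi,\qquad \tL\pi^t=\pi^tL.
\end{equation}
The surjection and its splitting follow in the usual way.

\begin{proposition}[{cf.\ \cite{BN,Berman,Treumann}, \cite[\S3]{RT}}]
\label{splitting-proposition}
The map $\pi$ induces a surjection $K(\tG)\to K(G)$, which splits on
$p$-primary parts for each prime $p\nmid m$.
\end{proposition}

\begin{proof}
Since $\pi$ is onto on integer vectors, the identities give
$\pi(\im\tdel)=\im\del$ and $\pi(\im\tL)=\im L$, and hence the surjection.
They also show that $\pi^t$ induces a map $K(G)\to K(\tG)$. Multiplication by
$m$ is invertible on the $p$-primary part of $K(G)$, and there
$\pi^t\circ m^{-1}$ is a section of $\pi$.
\end{proof}

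\begin{proof}[Proof of Theorem~\ref{kernel-theorem}]
Apply Lemma~\ref{potential-lemma} to $\tG$. By (a), $f\mapsto[\tL f]$ is a
homomorphism $P\to K(\tG)$, and by (b) its kernel is $P_0$. Its image is killed
by $\pi$, because $\pi\tL f=L\pi f=0$.

Conversely, let $[x]$ in $K(\tG)$ be killed by $\pi$. Since
$\pi x\in\im L=\pi(\im\tL)$, we may choose the representative $x$ so that
$\pi x=0$. By (a), $x=\tL g$ for some potential $g$. Subtract from $g$ its
average on each fiber:
$$
f:=g-\tfrac1m\pi^t\pi g.
$$
Then $f$ is centered. By \eqref{laplacian-identities}, $\tL$ commutes with
$\pi^t\pi$, so $\tL f=x-\frac1m\pi^t\pi x=x$. Thus $f$ lies in $P$ and maps
to $[x]$.
\end{proof}

\section{Voltage graphs and the short exact sequence}
\label{voltage-section}

\subsection{The critical group of a voltage graph}

Let $H$ be a finite group, not necessarily abelian. A map $\beta:E\to H$
defines the graph $\tG$ with
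$$
\tV=\{v_h\}_{v\in V,\,h\in H},\qquad
\tE=\{e_h=(u_h,v_{\beta(e)h})\}_{e=(u,v)\in E,\,h\in H}.
$$
Erasing subscripts is an $|H|$-sheeted covering $\pi:\tG\to G$, and $H$ acts
on $\tG$ by multiplying subscripts on the right.

\begin{definition}[{\cite[\S\S4,5]{RT}}]
Let $\del_\beta$ be the $V\times E$ matrix over the group ring $\ZZ H$ whose
column at $e=(u,v)$ is $u-v\beta(e)$. Let $\del_\beta^*$ be its transpose with
$h\mapsto h^{-1}$ applied to the entries. Write $\bdel,\bdel^*$ for the images
of these matrices over the ring $\redZH:=\ZZ H/\ZZ c$, where
$c=\sum_{h\in H}h$. They act on column vectors over $\redZH$, and one sets
$$
K(G_\beta):=\redZH^E/(\im\bdel^*+\ker\bdel)\ \cong\ \im\bdel/\im\bdel\,\bdel^*.
$$
\end{definition}

\noindent
The isomorphism is induced by $\bdel$, under which the preimage of
$\im\bdel\,\bdel^*$ is $\im\bdel^*+\ker\bdel$.

Identify $(\ZZ H)^V=\ZZ^{\tV}$ and $(\ZZ H)^E=\ZZ^{\tE}$ by $vh=v_h$ and
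$eh=e_h$. Then $\del_\beta$ becomes $\tdel$. Also $\del_\beta^*$ becomes
$\tdel^t$, since left multiplications by $h$ and $h^{-1}$ on $\ZZ H$ are
mutually transposed permutation matrices. The reduction map $q$ from
$\ZZ^{\tV}$ onto the free abelian group $F:=\redZH^V$ has kernel spanned by
the fiber sums $vc=\pi^tv$. So the definition reads
\begin{equation}
\label{voltage-quotient}
K(G_\beta)\cong A/B,\qquad\text{where } A:=q(\im\tdel)\text{ and }B:=q(\im\tL).
\end{equation}
This is a quotient of $K(\tG)$, and hence finite.

\subsection{The short exact sequence}

Here again is the result to be proved.

\vskip.1in
\noindent
{\bf Theorem~\ref{main-theorem}.}
{\it Let $\pi:\tG\to G$ be the regular covering defined by $\beta:E\to H$. The
map induced by $\pi$ fits into a short exact sequence
$$
0\to K(G_\beta)\to K(\tG)\overset{\pi}{\to}K(G)\to 0,
$$
whose $p$-primary part splits for every prime $p\nmid |H|$. Hence
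$|K(\tG)|=|K(G_\beta)|\cdot|K(G)|$.}

\begin{proof}
Each homomorphism $F\to\QQ$ has the form $q(x)\mapsto\langle f,x\rangle$ for a
unique potential $f$ orthogonal to the fiber sums. This identifies
$\Hom(F,\QQ)$ with the centered potentials. Since
$$
\langle f,\tdel y\rangle=\langle\tdel^tf,y\rangle
\qquad\text{and}\qquad
\langle f,\tL z\rangle=\langle\tL f,z\rangle
$$
for all $y$ in $\ZZ^{\tE}$ and $z$ in $\ZZ^{\tV}$, comparing
\eqref{voltage-quotient} with \eqref{P-definition} gives $A^\#=P_0$ and
$B^\#=P$. By Lemma~\ref{smith-lemma} and Theorem~\ref{kernel-theorem},
$$
K(G_\beta)\ \cong\ A/B\ \cong\ P/P_0\ \cong\
\ker\bigl(K(\tG)\overset{\pi}{\to}K(G)\bigr).
$$
Proposition~\ref{splitting-proposition} supplies the surjectivity and the
splitting.
\end{proof}

\begin{remark}
When $|H|=2$, the ring $\redZH$ is $\ZZ$, the nontrivial voltage becomes $-1$,
and $\bdel$ is the incidence matrix of a signed graph. This case is
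\cite[Thm.~1.2]{RT}. The separate theory in \cite[\S\S9--11]{RT}, where the
base and the cover are themselves signed, is not treated here.
\end{remark}

\begin{remark}
The computations in \cite{RT} also use the reversed exact sequence
$$
0\to K(G)\overset{\pi^t}{\to}K(\tG)\overset{q}{\to}K(G_\beta)\to0,
$$
which now follows by counting. Indeed $q$ is onto, $q\pi^t=0$, and the orders
match, so it suffices that $\pi^t$ be injective (cf.\ \cite[Thm.~4.13]{BN},
\cite[Thm.~6.1]{Wagner}). Write a class in $K(G)$ as $[Lg]$ with $g$ rational.
If $\pi^tLg=\tL\pi^tg$ lies in $\im\tL$, then $\tdel^t\pi^tg=\pi^t\del^tg$ is
integral by Lemma~\ref{potential-lemma}(b). So $\del^tg$ is integral, and
$[Lg]=0$ by the same lemma.
\end{remark}

\section{Example: when no equivariant isomorphism exists}
\label{example-section}

The action of $H$ on $\tG$ induces actions on $P/P_0$, on $K(G_\beta)$, and on
the kernel of $K(\tG)\to K(G)$. The isomorphism of
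Theorem~\ref{kernel-theorem} respects these actions, whereas
Lemma~\ref{smith-lemma} involves a choice of basis. No proof can avoid this
loss of symmetry.

\begin{proposition}
Let $H=\ZZ_2\times\ZZ_2$, and let $G$ consist of four edges from $u$ to $v$,
carrying the four elements of $H$ as voltages. Then no isomorphism between
$K(G_\beta)$ and the kernel of $K(\tG)\to K(G)$ is $H$-equivariant.
\end{proposition}

\begin{proof}
Here $\tG=K_{4,4}$, as in the Introduction. Summing the coordinates over $u$
modulo $4$ is an $H$-invariant homomorphism $\ZZ^{\tV}\to\ZZ_4$. It kills both
fiber sums and all columns of $\tL$, and sends each column of $\tdel$ to $1$.
By \eqref{voltage-quotient}, it induces an $H$-invariant surjection
$K(G_\beta)\to\ZZ_4$.

On the other hand, each class in the kernel has a centered integral
representative $\tL f$. As $\tG$ is connected, the kernel is therefore
generated by the classes $[w_h-w_k]$ with $w\in\{u,v\}$ and $h,k\in H$. The
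element $hk$ exchanges $w_h$ and $w_k$, and so negates this class. Hence every
$H$-invariant homomorphism from the kernel to $\ZZ_4$ has image killed by $2$,
and is not surjective.
\end{proof}

\end{document}
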